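\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ppk}{\mathcal{P}^+_k}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\LSC}{LSC}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Truncated Laplacians in convex domains]
{A short proof of the solvability criterion for the truncated Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birindelli, Galise and Ishii characterized the bounded convex domains in
which the equation $\Ppk(D^2u)=f$ can be solved with zero boundary values
for every bounded continuous $f$. We give a short proof of their theorem,
both in terms of enclosing cylinders and in terms of flat pieces of the
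boundary. One elementary compactness lemma produces the barriers, the
obstruction to existence and the cylinders.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\le k<N$. If $\lambda_1(X)\le\dots\le\lambda_N(X)$ are the
eigenvalues of a symmetric matrix $X$, the truncated Laplacian is given by
\[
\Ppk(X)=\lambda_{N-k+1}(X)+\dots+\lambda_N(X).
\]
Throughout, $\Omega\subset\R^N$ is nonempty, open, bounded and convex. We
consider viscosity solutions of
\begin{equation}\label{DP}
\begin{cases}
\Ppk(D^2u)=f(x)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
which take their boundary values continuously.

Since the operator is very degenerate, solvability depends on the shape of
$\Omega$. Harvey and Lawson \cite{HL1} treated the homogeneous equation in
smooth domains under a curvature condition. Birindelli, Galise and Ishii
solved \eqref{DP} in uniformly convex domains in \cite{BGI0}, and found the
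exact condition on a convex domain in \cite{BGI}. For the equation
$\lambda_j(D^2u)=0$ with continuous boundary data, a related criterion is due
to Blanc and Rossi \cite{BR}.

We recall the condition of \cite{BGI}. A domain $\omega$ is \emph{strictly
convex} if it contains the open segment joining any two distinct points of
$\ol\omega$. For $1\le j\le N$, one writes $\Omega\in\cC_j$ if each point of
$\partial\Omega$ can be brought to the origin by a rigid motion after which
\begin{equation}\label{cyl}
\Omega\subset\omega\times\R^{N-j}\quad\text{and}\quad 0\in\partial\omega
\end{equation}
for some bounded strictly convex domain $\omega\subset\R^j$.

\begin{theorem}[{\cite[Theorem 1]{BGI}}]\label{main}
Problem \eqref{DP} is uniquely solvable for every bounded $f\in C(\Omega)$ if
and only if $\Omega\in\cC_{N-k+1}$.
\end{theorem}

The class $\cC_j$ can also be described by the flat pieces of the boundary.
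By an \emph{$m$-disc} we mean a closed ball of positive radius in an
$m$-dimensional affine subspace; a $0$-disc is a point. Let $d(\Omega)$ be the
largest $m$ such that $\partial\Omega$ contains an $m$-disc.

\begin{theorem}[{\cite[Theorem 2]{BGI}}]\label{flat}
For $1\le j\le N$, the conditions $\Omega\in\cC_j$ and $d(\Omega)\le N-j$ are
equivalent.
\end{theorem}

The necessity in Theorem \ref{main} depends on Theorem \ref{flat}, so we prove
both. Here is the idea. Put $x'=(x_1,\dots,x_j)$. In suitable coordinates
centered at a boundary point, compactness gives for each $\ep>0$ a constant
$M_\ep$ such that
\[
q_\ep(x)=\ep+M_\ep x_1-|x'|^2>0\quad\text{on }\ol\Omega .
\]
When $j=N-k+1$, the polynomials $\pm q_\ep$ are upper and lower barriers.
Moreover, the set where $\inf_\ep q_\ep$ is positive is a cylinder as in
\eqref{cyl}. No estimate of $M_\ep$ is needed.

Let us compare this with the proof in \cite{BGI}, the only earlier one we know.
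We keep its plan: use Perron's method with an infimum of concave quadratics,
push a boundary disc into the domain, and build the cylinder along a face of
$\ol\Omega$. The main work there concerns extremal enclosing balls whose radii
tend to infinity. For the supersolution, one follows their contact points and
normals to the limit \cite[Section 2.2]{BGI}. For the cylinder, one needs a
second asymptotic analysis, a quantitative convexity lemma for balls, and a
reduction to bounded radii \cite[Section 5]{BGI}. Here the first argument is
replaced by the identity $q_\ep(0)=\ep$, and the second by the single line
\eqref{strict}. The separate construction of a subsolution and the auxiliary
domain in the nonexistence proof are not needed either.

The devices we use are familiar from other settings. Barriers of the form
$\ep+Mx_1$ are classical for the Monge--Amp\`ere equation in strictly convex
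domains, see \cite{RT} and \cite[Chapter 1]{G}. Penalizing the distance to a
plane is the method behind the restriction theorem of \cite{HL2}, and sections
by planes near a flat piece also give the obstruction in \cite{BR}. The
infimum $\inf_\ep(\ep+M_\ep t)$ is the usual way to obtain a concave modulus of
continuity.

We use no result of \cite{BGI}. We rely only on elementary properties of convex
sets and functions \cite[Sections 6, 10 and 11]{R}, and on three general facts
from \cite{CIL}, which the original proof also uses and which are stated
below.

\section{Dirichlet problem}

A \emph{subsolution} of \eqref{DP} is a real-valued $u\in\USC(\ol\Omega)$ such
that $u\le0$ on $\partial\Omega$ and $\Ppk(D^2\varphi(x))\ge f(x)$ whenever
$\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x\in\Omega$. For a
\emph{supersolution}, take $u\in\LSC(\ol\Omega)$ and local minima, and reverse
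both inequalities. A \emph{solution} is a function with both properties. These
notions are invariant under rigid motions.

The following observation underlies all our constructions.

\begin{lemma}\label{pen}
Let $g$ and $p\ge0$ be continuous functions on a compact set $K$. If $g>0$
wherever $p=0$, then $g+Mp>0$ on $K$ for some $M>0$.
\end{lemma}

\begin{proof}
The sets $\{g+Mp>0\}$ are open in $K$, increase with $M$ and cover $K$. Hence
one of them equals $K$.
\end{proof}

\subsection{Nonexistence}

\begin{proposition}\label{nonex}
Let $u$ be a supersolution of \eqref{DP} with $f=-1$, and let $D$ be a
$k$-disc with center $a$ and radius $r$.
\begin{enumerate}
\item[(i)] If $D\subset\Omega$, then $u(a)\ge r^2/(2k)$.
\item[(ii)] If $D\subset\partial\Omega$, then
$\limsup_{\Omega\ni x\to a}u(x)\ge r^2/(2k)$.
\end{enumerate}
In particular, if $d(\Omega)\ge k$, no such supersolution tends to zero at
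every boundary point.
\end{proposition}

\begin{proof}
(i) We may assume that $a=0$ and $D\subset\R^k\times\{0\}$. Set
$p(x)=x_{k+1}^2+\dots+x_N^2$. Since $D$ does not meet $\partial\Omega$, we have
$|x|>r$ at all points of $\partial\Omega$ where $p=0$. By Lemma \ref{pen},
there is $M>0$ such that
\[
\varphi(x):=r^2-|x|^2-Mp(x)<0\quad\text{on }\partial\Omega .
\]
The $k$ largest eigenvalues of $D^2\varphi$ equal $-2$. For $0<c<1/(2k)$ we
thus have $\Ppk(cD^2\varphi)>-1$, so $u-c\varphi$ has no local minimum in
$\Omega$. Its minimum over $\ol\Omega$ is therefore attained on
$\partial\Omega$, where it is positive. Hence $u(0)>cr^2$, and we let
$c\to1/(2k)$.

(ii) Fix $y\in\Omega$. For $0<t<1$, the $k$-disc $(1-t)D+ty$ lies in $\Omega$
by convexity. By (i), $u((1-t)a+ty)\ge(1-t)^2r^2/(2k)$. Let $t\to0$.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{ex}
If $\Omega\in\cC_{N-k+1}$ and $f\in C(\Omega)$ is bounded, then \eqref{DP} has
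exactly one solution.
\end{theorem}

We first state the facts from \cite{CIL}. They hold in every bounded open set,
for every continuous $f$. The symbols $\ol J^{2,\pm}$ denote the closed
semijets, on which the viscosity inequalities remain valid.

\begin{enumerate}
\item[(V1)] \emph{Doubling of variables} \cite[Lemma 3.1 and Theorem 3.2]{CIL}.
Let $u,-v\in\USC(\ol\Omega)$ satisfy
$\max_{\ol\Omega}(u-v)>\max_{\partial\Omega}(u-v)$. Then there are sequences
$x_n,y_n\in\Omega$ with a common limit in $\Omega$, vectors $p_n$ and symmetric
matrices $X_n\le Y_n$ such that $(p_n,X_n)\in\ol J^{2,+}u(x_n)$ and
$(p_n,Y_n)\in\ol J^{2,-}v(y_n)$.
\item[(V2)] \emph{Stability} \cite[Lemma 4.2]{CIL}. A supremum of subsolutions
is a subsolution, provided it is finite and continuous. The same holds for an
infimum of supersolutions.
\item[(V3)] \emph{Perron's method} \cite[Theorem 4.1]{CIL}. Suppose that every
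subsolution of \eqref{DP} lies below every supersolution. If there are a
subsolution and a supersolution in $C(\ol\Omega)$ which vanish on
$\partial\Omega$, then \eqref{DP} has a solution.
\end{enumerate}

The comparison principle is well known, and we include its standard proof.

\begin{proposition}\label{comp}
If $f\in C(\Omega)$, $u$ is a subsolution and $v$ is a supersolution of
\eqref{DP}, then $u\le v$.
\end{proposition}

\begin{proof}
Otherwise (V1) applies to $u+\gamma|x|^2$ and $v$ for some small $\gamma>0$.
Since $\Ppk$ is monotone and $\Ppk(X+2\gamma I)=\Ppk(X)+2k\gamma$, we get
\[
f(x_n)+2k\gamma\le\Ppk(X_n)\le\Ppk(Y_n)\le f(y_n).
\]
Letting $n\to\infty$ gives $2k\gamma\le0$, a contradiction.
\end{proof}

We turn to the barriers. Given $1\le j\le N$, write $x'=(x_1,\dots,x_j)$ and
consider the condition
\begin{equation}\label{E}
x_1>0\quad\text{for all }x\in\ol\Omega\text{ with }x'\ne0 .
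\end{equation}

\begin{lemma}\label{barrier}
\emph{(i)} If $\Omega\in\cC_j$, then each point of $\partial\Omega$ is the
origin of an orthonormal coordinate system in which \eqref{E} holds.

\emph{(ii)} If \eqref{E} holds, then for each $\ep>0$ there is $M_\ep>0$ such
that
\begin{equation}\label{q}
q_\ep(x):=\ep+M_\ep x_1-|x'|^2>0\quad\text{on }\ol\Omega .
\end{equation}
\end{lemma}

\begin{proof}
(i) Start from \eqref{cyl}. Using a supporting hyperplane at $0$, rotate
$\R^j$ so that $\omega\subset\{x_1>0\}$. If $x\in\ol\Omega$ and $x'\ne0$, then
$0$ and $x'$ are distinct points of $\ol\omega$. Hence $x'/2\in\omega$, and so
$x_1>0$.

(ii) By \eqref{E}, $x_1\ge0$ on $\ol\Omega$, with equality only where $x'=0$.
Apply Lemma \ref{pen} on $\ol\Omega$ with $p=x_1$ and $g=\ep-|x'|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Take $j=N-k+1$. For $z\in\partial\Omega$ and $\ep>0$, let $q_{z,\ep}$ be the
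polynomial \eqref{q} in the coordinates that Lemma \ref{barrier}(i) provides at
$z$. It is concave, positive on $\ol\Omega$, and $q_{z,\ep}(z)=\ep$. Its
Hessian has $k-1$ eigenvalues equal to $0$, and the others equal $-2$. Thus
\begin{equation}\label{hess}
\Ppk(D^2q_{z,\ep})=-2,\qquad \Ppk(-D^2q_{z,\ep})\ge2 .
\end{equation}
Define $w=\inf_{z,\ep}q_{z,\ep}$ on $\ol\Omega$. This function is finite and
concave, hence continuous in $\Omega$. The inequalities $0\le w\le q_{z,\ep}$
show that it vanishes and is continuous at each $z\in\partial\Omega$.

Let $A=\|f\|_\infty$. By \eqref{hess}, each $Aq_{z,\ep}$ is a supersolution of
\eqref{DP} and each $-Aq_{z,\ep}$ is a subsolution. By (V2), $Aw$ is a
supersolution and $-Aw$ is a subsolution. Proposition \ref{comp} and (V3) now
give existence and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' part is Theorem \ref{ex}. Conversely, suppose that \eqref{DP} has a
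solution for $f=-1$. Then $d(\Omega)\le k-1$ by Proposition \ref{nonex}.
Theorem \ref{flat}, proved in the next section, gives $\Omega\in\cC_{N-k+1}$.
\end{proof}

\section{Convex domains}

The polynomials \eqref{q} also yield the enclosing cylinders.

\begin{lemma}\label{omega}
If $0\in\partial\Omega$ and \eqref{E} holds, then \eqref{cyl} holds for some
bounded strictly convex domain $\omega\subset\R^j$.
\end{lemma}

\begin{proof}
With $M_\ep$ as in \eqref{q}, set
\[
h(t)=\inf_{\ep>0}\,(\ep+M_\ep t)\quad\text{for }t\ge0 .
\]
Then $h$ is nonnegative and concave, and $h(0)=0$. It is continuous for $t>0$
by concavity, and at $0$ because $0\le h(t)\le\ep+M_\ep t$. Define
\begin{align*}
\omega&=\{y\in\R^j:\ y_1>0,\ |y|^2<h(y_1)\},\\
Q&=\{y\in\R^j:\ y_1\ge0,\ |y|^2\le h(y_1)\}.
\end{align*}
The set $\omega$ is open and $\ol\omega\subset Q$. Both sets are bounded, since
$|y|^2\le1+M_1|y|$ on $Q$.

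Let $a,b\in Q$ be distinct, and let $y=(1-t)a+tb$ with $0<t<1$. Then
\begin{equation}\label{strict}
|y|^2<(1-t)|a|^2+t|b|^2\le(1-t)h(a_1)+t\,h(b_1)\le h(y_1).
\end{equation}
In particular $h(y_1)>0$, so $y_1>0$ and $y\in\omega$. Thus $\omega$ contains
the open segment joining any two distinct points of $Q$, and it is strictly
convex.

By \eqref{q}, the projection $\Omega'=\{x':x\in\Omega\}$ lies in $Q$. Since
$\Omega'$ is open, each of its points is the midpoint of two distinct points of
$Q$. Hence $\Omega'\subset\omega$. Finally, $0\in\ol{\Omega'}$ and
$0\notin\omega$, so $0\in\partial\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Suppose that $d(\Omega)\le N-j$. Take any boundary point as the origin, with
axes such that $\Omega\subset\{x_1>0\}$. The face $F=\ol\Omega\cap\{x_1=0\}$ is
a convex subset of $\partial\Omega$ containing $0$. It has nonempty interior
relative to its linear span, so this span has dimension at most
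$d(\Omega)\le N-j$. After an orthogonal change of the variables
$x_2,\dots,x_N$, we therefore have $F\subset\{x'=0\}$. This gives \eqref{E},
and Lemma \ref{omega} shows that $\Omega\in\cC_j$.

Conversely, let $\Omega\in\cC_j$ and let $D\subset\partial\Omega$ be an
$m$-disc. Use the coordinates of Lemma \ref{barrier}(i) at its center, so that
$D=-D$. If some $x\in D$ had $x'\ne0$, then \eqref{E} would give both $x_1>0$
and $-x_1>0$. Hence $D\subset\{x'=0\}$ and $m\le N-j$.
\end{proof}

\end{document}
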